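\documentclass[a4paper,12pt]{amsart}
\usepackage[authoryear]{natbib}
\usepackage{enumitem,amssymb,amsthm,amsmath}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\by}{{\bf y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Concentration of posterior model probabilities]{A short proof of
necessary conditions for the concentration of posterior model probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Rossell's theorem on necessary
conditions for Bayesian model selection consistency under concave, possibly
misspecified, log-likelihoods. Chebyshev's inequality at a fixed number of
points, combined with concavity, determines the integrated likelihood up to a
factor that is bounded in probability. No maximum likelihood estimator, Hessian,
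Laplace approximation or central limit theorem is used, and the regularity
conditions become weaker. The printed statement for non-spurious models needs a
factor of two, and in one case a moment condition. We show by counterexample
that both amendments are needed. As a complement, we obtain $L_1$ rates for
Gaussian regression from one fractional moment of the Bayes factor.
\end{abstract}

\maketitle

Posterior model probabilities are a reliable guide to model choice only if they
concentrate on the best available model as data accumulate. The prior can prevent
this, either by penalizing superfluous parameters too little or by penalizing
useful ones too much. Theorem 1 of \cite{rossell}, the only theorem in that
paper, locates both thresholds for models with concave log-likelihood.

We have two aims. The main one is to prove that theorem by elementary means. The
second is to show that the accompanying rates for Zellner's prior and $L_0$
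criteria also admit a short derivation. We begin with the problem, then review
earlier arguments, and end this introduction with an outline.

Let $\by=(y_1,\ldots,y_n)$ be drawn from $f^*$, and consider models
$M_1,\ldots,M_K$ inside one encompassing family. Model $M_k$ has a parameter
$\theta_k$ of dimension $p_k$, a nuisance parameter $\phi$ of dimension $d$,
prior probability $p(M_k)$ and integrated likelihood $p(\by\mid M_k)$. Let $M_t$
be the smallest model that attains the minimal Kullback--Leibler (KL) divergence
to $f^*$ over the family. For any competitor $M_m$,
\begin{equation}\label{eq:odds}
p(M_t\mid\by)\le\frac{1}{1+O_{mt}},\qquad
O_{mt}=\frac{p(\by\mid M_m)\,p(M_m)}{p(\by\mid M_t)\,p(M_t)}.
\end{equation}
To rule out consistency it is therefore enough to know $\log O_{mt}$ up to an
$O_p(1)$ error.

The existing arguments compute more than this. Rossell's proof uses the
asymptotic normality theorem of \cite{hp}, the validity of Laplace's
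approximation from \cite{rr}, and a block-matrix analysis of the likelihood-ratio
statistic. See \cite{dawid} for Bayes factor expansions in regular models and
\cite{miller} for general Laplace approximations. The recent Bernstein--von Mises
theorem of \cite{brunel} identifies the normalizing constant of a log-concave
posterior without pointwise smoothness. Its proof relies on subgradients, the
central limit theorem and uniform convergence to a quadratic on compact sets.
Closest to our approach, \cite{bp} centre the likelihood at the KL-optimal
parameter and dispense with a Gaussian limit. They assume posterior concentration
and a uniform bound on the centred log-likelihood, and verify these for
generalized linear models. For necessary conditions in high-dimensional Gaussian
regression see \cite{rrz}.

We need only the mean and variance of the log-likelihood on one finite grid. The
geometric ingredients are classical. Extrapolating a concave function from a grid
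is the device behind the convexity lemma of \cite{pollard}, and extending a bound
along rays is used by \citet[Lemma 2 and Theorem 4.2]{hp}. The simplification
comes from making the grid coarse instead of fine. At a large spacing the drift of
the log-likelihood dominates its noise, so there is no limit to identify.

Section \ref{sec:approach} gives notation and two lemmas. Section
\ref{sec:conditions} states the theorem and compares it with the printed version.
Section \ref{sec:rates} treats regression, Section \ref{sec:examples} gives two
counterexamples, and Section \ref{sec:discussion} concludes. Proofs are in the
supplementary material, where Sections \ref{s:env}--\ref{s:thm} form the complete
proof of the theorem.

\section{Approach}\label{sec:approach}

\subsection{Definitions and notation}

A model $M_m\ne M_t$ is \emph{spurious}, written $m\in S$, if it contains $M_t$.
Otherwise it is \emph{non-spurious}, written $m\in S^c$. We write $a_n\ll b_n$ if
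$a_n/b_n\to0$, and $a_n\preceq b_n$ if $\limsup a_n/b_n<\infty$. Probabilities
and expectations are under $f^*$, $x^+=\max\{x,0\}$, and $|\cdot|$ is the maximum
norm.

Except in Section \ref{sec:rates}, we work in the setting of \citet[Section 4]{hp},
which the original theorem adopts. The $y_i$ are i.i.d., and the two models being
compared are fixed. The number of other models, the prior probabilities and the
prior dispersion may depend on $n$. Under $M_k$ the parameter
$\eta=(\theta_k,\phi)$ ranges over an open convex subset of $\R^{d_k}$, where
$d_k=p_k+d$. Let $\ell(y,\eta)$ be the log-density of one observation, set to
$-\infty$ outside that subset. Let $\eta_k^*$ maximize $E\,\ell(y_1,\eta)$ within
$M_k$, the maximum being finite, and put
\[
\Delta_k(h)=\ell(y_1,\eta_k^*+h)-\ell(y_1,\eta_k^*).
\]
We impose one condition on the likelihood.
\begin{enumerate}[leftmargin=*,label=(A\arabic*)]
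\item $\ell(y,\cdot)$ is concave, and there are $c,C,\delta>0$ such that, for
$|h|\le\delta$,
\[
-C|h|^2\le E\,\Delta_k(h)\le-c|h|^2,\qquad \Var\Delta_k(h)\le C|h|^2 .
\]
\end{enumerate}

Rossell assumes the conditions of Theorem 4.1 in \cite{hp}. These require
concavity and an expansion $\Delta_k(h)=D'h+R(h)$, where $D$ has mean zero and
finite covariance, $ER(h)=-h'Jh/2+o(|h|^2)$ for a positive-definite $J$, and
$\Var R(h)=o(|h|^2)$. They imply A1, since $E\Delta_k(h)=ER(h)$ and
$\Var\Delta_k(h)\le2\Var(D'h)+2\Var R(h)$.

\subsection{Two probability bounds}

Define the rescaled log-likelihood ratio
\[
A_n(s)=\sum_{i=1}^n\big[\ell(y_i,\eta_k^*+s/\sqrt n)-\ell(y_i,\eta_k^*)\big],
\qquad s\in\R^{d_k}.
\]
Lemma \ref{lem:env} is the main step. It traps the likelihood between a multiple
of the indicator of a cube and an integrable function.

\begin{lemma}\label{lem:env}
Assume A1. For each $\epsilon>0$ there is a constant $L$ such that, for all large
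$n$, with probability at least $1-\epsilon$,
\[
A_n(s)\ge-L\ \text{ for all }|s|\le1,\qquad
A_n(s)\le L-|s|\ \text{ for all }s\in\R^{d_k}.
\]
\end{lemma}

Lemma \ref{lem:walk} is used only for non-spurious models. When the variance is
finite it is immediate from the central limit theorem. We prove the one-sided
version because concavity controls only one tail. The proof is the usual
second-moment argument of Paley and Zygmund.

\begin{lemma}\label{lem:walk}
Let $X_1,X_2,\ldots$ be i.i.d.\ with $EX_1=0$ and $E(X_1^+)^2<\infty$. Then
\[
\liminf_{n\to\infty}P(X_1+\cdots+X_n\ge0)>0.
\]
\end{lemma}

\section{Conditions for consistency}\label{sec:conditions}

\subsection{Prior distributions}

As in \cite{rossell}, the prior density under $M_k$ is $\tau^{-p_k/2}q_k(\eta)$,
where $q_k(\eta)=\tilde p(\theta_k/\tau^{1/2},\phi\mid M_k)$ and $\tau>0$ is the
prior dispersion.
\begin{enumerate}[leftmargin=*,label=(A\arabic*),start=2]
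\item There are $c,C,\delta>0$, not depending on $n$, such that
$c\le q_k(\eta_k^*+h)\le C$ for $|h|\le\delta$. Further,
$\int e^{-|h|}q_k(\eta_k^*+h)\,dh\le e^{o(\sqrt n)}$.
\end{enumerate}
Rossell's proof uses his hypothesis on the prior in the form that $q_k$ is bounded
away from $0$ and $\infty$. This implies A2 for every sequence $\tau$. Condition
A2 also holds for any continuous positive probability density $\tilde p$ on
$\R^{p_k}\times\Phi$, bounded or not, where $\Phi$ is the range of $\phi$, when
$1\preceq\tau\le e^{o(\sqrt n)}$. Indeed, for $|h|\le\delta$ the argument of
$\tilde p$ then stays in a compact set, and $\int q_k=\tau^{p_k/2}$.

\subsection{Necessary conditions}

We measure prior sparsity and signal strength by
\[
g=(\tau n)^{(p_m-p_t)/2}\,\frac{p(M_t)}{p(M_m)},\qquad
\lambda_{tm}=-2nE(Z_1),
\]
where $Z_i=\ell(y_i,\eta_m^*)-\ell(y_i,\eta_t^*)$. Thus $\lambda_{tm}$ is twice
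the difference between the KL divergences of the two models from the law of
$\by$. Let $R_n=\sum_{i=1}^n(Z_i-EZ_i)$.

\begin{thm}\label{thm:main}
Assume A1--A2 for $k\in\{t,m\}$. Then
\begin{equation}\label{eq:main}
\log O_{mt}=R_n-\Big(\frac{\lambda_{tm}}2+\log g\Big)+O_p(1).
\end{equation}
Moreover, $p(M_t\mid\by)$ fails to converge to $1$ in probability in each of the
following cases.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item $m\in S$ and $g\preceq1$.
\item $m\in S^c$, $\lambda_{tm}/2+\log g\preceq1$ and $E(Z_1^+)^2<\infty$.
\item $m\in S^c$ and $\lambda_{tm}/2+\log g\le-\epsilon n$ for some fixed
$\epsilon>0$.
\end{enumerate}
\end{thm}

Part (i) is Part (i) of Rossell's theorem, under weaker conditions. Part (ii) is
his Part (ii), with two amendments.

The first is a normalization. The printed theorem has the same term
$\lambda_{tm}/2$, but defines $\lambda_{tm}$ as the KL difference itself. With that
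definition the statement is false (Section \ref{ssec:factor}). Twice the KL
difference is the quantity that matches the likelihood-ratio statistic in his
proof and the non-centrality parameter in his regression results.

The second is the moment condition. It adds no assumption if the Hjort--Pollard
conditions are understood to hold for the encompassing family, by the next lemma.

\begin{lemma}\label{lem:moment}
We have $E(Z_1^+)^2<\infty$ if some model containing both $M_t$ and $M_m$
satisfies A1, in particular if $M_m\subset M_t$ and $M_t$ satisfies A1. The same
holds if $f^*$ belongs to $M_t$.
\end{lemma}

Suppose instead that those conditions are imposed only on $M_t$ and $M_m$
separately. One case then remains, namely non-nested models with $M_t$
misspecified, and there Part (ii) can fail without the moment condition (Section
\ref{ssec:heavy}). Even in that case, \eqref{eq:main} tells exactly when
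$O_{mt}\to0$ in probability, and Part (iii) applies. The original proof controls
the log-likelihood ratio only up to $o_p(n)$. That precision yields Part (iii),
but does not reach the boundary in Part (ii), where the fluctuations studied by
\cite{vuong} matter.

\subsection{Normalized $L_0$ penalties}

A normalized $L_0$ criterion with penalties $\omega_k$ gives $M_k$ a weight
proportional to $e^{-\omega_k}$ times its maximized likelihood. The weights sum
to one, and we denote them by $p(M_k\mid\by)$ as well.

\begin{cor}\label{cor:l0}
Under A1 alone, Theorem \ref{thm:main} holds for normalized $L_0$ criteria, with
$g=e^{\omega_m-\omega_t}$ and $O_{mt}$ the ratio of the two weights.
\end{cor}

\section{Rates for regression}\label{sec:rates}

This section is independent of Theorem \ref{thm:main}. Let
$\by\sim N(\mu,\phi^*I)$ with $\mu=X_t\theta_t^*$. The models select at most
$\bar p\ll n$ out of $p$ columns, each design matrix $X_k$ has full column rank,
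and all dimensions may grow with $n$. Let $H_k$ be the projection onto the columns
of $X_k$, and put
\[
s_k=\by'(I-H_k)\by,\qquad \lambda_{tm}=\mu'(I-H_m)\mu/\phi^*,\qquad
\rho=\frac{\tau n}{1+\tau n},
\]
where $\tau n\ge1$. Zellner's prior is
$\theta_k\sim N(0,\tau n\phi(X_k'X_k)^{-1})$. The standard closed forms give
$O_{mt}=h_m/(g_mh_t)$ in the following three cases.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item Zellner's prior with known variance: $h_k=\exp\{-\rho s_k/(2\phi^*)\}$.
\item Zellner's prior with $\phi\sim\mathrm{IG}(a_\phi/2,l_\phi/2)$ and $a_\phi$
fixed: $h_k=(b+\rho s_k)^{-(n+a_\phi)/2}$, where $b=l_\phi+\by'\by/(1+\tau n)$.
\item Normalized $L_0$ criteria: as in (b), with $a_\phi=b=0$ and $\rho=1$.
\end{enumerate}
Here $g_m=(1+\tau n)^{(p_m-p_t)/2}p(M_t)/p(M_m)$ in (a)--(b), and
$g_m=e^{\omega_m-\omega_t}$ in (c).

\subsection{Model-specific rates}

\cite{rossell} bounds $E\,p(M_m\mid\by)$ by integrating tail probabilities of
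Bayes factors. One can use instead
\begin{equation}\label{eq:frac}
p(M_m\mid\by)\le\min\{1,O_{mt}\}\le O_{mt}^\alpha,\qquad 0<\alpha<1.
\end{equation}
This is Chernoff's device. Its combination with H\"older's inequality is familiar
in Bayesian regression, see for example \cite{mmw}. In case (a) set $\kappa=1$ and
$\bar\lambda_m=\lambda_{tm}$. In cases (b)--(c) set
$\kappa=(n+a_\phi)/(n-2\bar p-1)$ and $\bar\lambda_m=\min\{\lambda_{tm},n\}$. We
take $n>2\bar p+1$, and note that $\kappa\to1$. Let $j$ be the number of columns
of $X_m$ that are not in $X_t$.

\begin{prop}\label{prop:rates}
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item If $m\in S$ and $0<\alpha<1/\kappa$, then
\[
E\,p(M_m\mid\by)\le g_m^{-\alpha}(1-\alpha\kappa)^{-j/2}.
\]
\item In case (b) assume that $l_\phi+\mu'\mu/(1+\tau n)\preceq n\phi^*$. For each
$\alpha\in(0,1)$ there are $c,C,n_0>0$ such that, for all $n\ge n_0$ and all
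$m\ne t$,
\[
E\,p(M_m\mid\by)\le C^{j+1}g_m^{-\alpha}e^{-c\bar\lambda_m}.
\]
\end{enumerate}
\end{prop}

These bounds give rates of the form found in Propositions 2, 3 and 8 of
\cite{rossell}. Let $m\in S$ and $\log g_m\gg j$, which is the condition used in
his proofs. Then Part (i) gives $E\,p(M_m\mid\by)\ll g_m^{-\gamma}$ for each fixed
$\gamma\in(0,1)$. In case (a) the choice $\alpha=1-j/(2\log g_m)$ gives the
sharper bound $e(\log g_m)^{j/2}/g_m$.

Now let $m\in S^c$, with $1\ll\lambda_{tm}^\gamma\ll\bar\lambda_m$ and
$j\ll\bar\lambda_m+(\log g_m)^+$. Then Part (ii) gives
$E\,p(M_m\mid\by)\ll e^{-\lambda_{tm}^\gamma/2}g_m^{-\gamma}$, on taking
$\alpha=\gamma$ when $g_m\le1$ and $\alpha\in(\gamma,1)$ otherwise. These side
conditions differ from his C1--C2.

\subsection{Global rates}

The constants in Proposition \ref{prop:rates} do not depend on $m$, so the bounds
can be summed directly.

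\begin{cor}\label{cor:global}
In the setting of Proposition \ref{prop:rates}(ii), suppose that adding one
variable to a model multiplies $g_m$ by a factor in $[u,v]$. Suppose also that
$\bar\lambda_m\ge i\underline\lambda$ whenever $M_m$ omits $i$ columns of $X_t$.
Then, for $n\ge n_0$,
\[
E\{1-p(M_t\mid\by)\}\le C(e^{\epsilon_n}-1),\qquad
\epsilon_n=C(p-p_t)u^{-\alpha}+p_tv^\alpha e^{-c\underline\lambda}.
\]
\end{cor}

For the uniform prior on models, $u=v=(1+\tau n)^{1/2}$. For the Beta-Binomial
prior one may take $u=(1+\tau n)^{1/2}(p-\bar p)/\bar p$ and
$v=(1+\tau n)^{1/2}p$.

\section{Examples}\label{sec:examples}

In both examples $M_t$ and $M_m$ are the only candidates, the free parameters have
standard Normal priors, and $\tau=1$. The log-likelihoods are strictly concave,
and each of the two models meets the Hjort--Pollard conditions.

\subsection{The factor of two}\label{ssec:factor}

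Let $y_i\sim N(1,1)$. Let $M_t$ be the family $N(\theta,1)$, and let $M_m$ set
$\theta=0$. The KL difference is $n/2$. Choose the prior odds so that
$\log g=1-n/4$. Half the KL difference plus $\log g$ equals $1$, so the hypothesis
of the printed Part (ii) holds. However, \eqref{eq:main} gives
$\log O_{mt}=-n/4+O_p(\sqrt n)$, and $p(M_t\mid\by)\to1$ in probability.

\subsection{A heavy-tailed covariate}\label{ssec:heavy}

We embed the unfavourable fair game of \cite{feller} in a logistic model. An
observation is $(x,w,v)$, with $x\in\R^2$ independent of $(w,v)$ and
$v\in\{0,1\}$. The covariate $w$ has the known law $P(w>u)=e/(u\log^2u)$ for
$u\ge e$, whose mean is finite. The encompassing family is
\[
x\sim N(J\theta,J),\qquad J=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad
P(v=1\mid w,\theta)=\frac1{1+e^{w(1-\theta_2)}}.
\]
Let $M_t$ set $\theta_2=0$ and let $M_m$ set $\theta_1=0$. The function
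$\Psi(u)=E\log(1+e^{w(1-u)})$ is convex and differentiable, so
$a=4+\Psi'(2)-\Psi'(0)$ is positive. Under $f^*$ let $v=1$ and $x\sim N(\mu,J)$,
with $\mu=(a,a+\Psi'(0))'$.

Up to a constant, the expected log-likelihood is
$\theta'\mu-\theta'J\theta/2-\Psi(\theta_2)$. Differentiation shows that its
global maximum is at $(a,0)$, and that its maximum within $M_m$ is at $(0,2)$. The
logistic term is constant on $M_t$. Near $\theta_2=2$ its first three derivatives
are bounded uniformly in $w$. Hence each model meets the Hjort--Pollard
conditions. Since $\log(1+e^w)-\log(1+e^{-w})=w$,
\[
R_n=\sum_{i=1}^n(w_i-Ew)+O_p(\sqrt n).
\]
Put $u_n=n/\log n$. As $nP(w>u_n)\to0$, with probability tending to one no $w_i$
exceeds $u_n$. The sum $\sum_i(w_i1\{w_i\le u_n\}-Ew)$ has mean at most
$-n\int_{u_n}^\infty P(w>u)\,du\le-en/\log n$. Its variance is at most
$n\int_0^{u_n}2uP(w>u)\,du=O(n^2/\log^3n)$. By Chebyshev's inequality,
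$R_n\to-\infty$ in probability. Choose the prior odds so that
$\lambda_{tm}/2+\log g=1$. Then \eqref{eq:main} gives $p(M_t\mid\by)\to1$ in
probability, so the moment condition in Part (ii) cannot be deleted.

\section{Discussion}\label{sec:discussion}

The necessary conditions depend on the order of the integrated likelihood and not
on its leading constant. For a concave log-likelihood, that order follows from
two moments at finitely many points. The same argument does not identify the
constant, for which one needs results such as those of \cite{rr} or \cite{brunel}.

Theorem \ref{thm:main} keeps the two compared dimensions fixed, as does the
original. Section \ref{sec:rates} allows growing dimensions, but covers only
cases (a)--(c) under the stated conditions. We have not treated Rossell's further
propositions on general Normal priors, non-local priors or misspecified
regression.

\section*{Supplementary material}
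\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Proof of Lemma \ref{lem:env}}\label{s:env}

Assume $d_k\ge1$, as otherwise there is nothing to prove. The function $A_n$ is
concave and $A_n(0)=0$. By A1, for $|s|\le\delta\sqrt n$,
\[
-C|s|^2\le EA_n(s)\le-c|s|^2,\qquad\Var A_n(s)\le C|s|^2.
\]
Fix an integer $N\ge1$ with $2cN^2\ge C+3+2N$. Then fix $r\ge1$ with
$(2N+1)^{d_k}CN^2/r^2\le\epsilon$, and let $\delta\sqrt n\ge Nr$. By Chebyshev's
inequality and a union bound, with probability at least $1-\epsilon$ we have
$|A_n(rz)-EA_n(rz)|\le r^2$ for every $z\in\mathbb Z^{d_k}$ with $|z|\le N$. We
work on this event, where for all such $z$
\begin{equation}\label{eq:grid}
-(C|z|^2+1)r^2\le A_n(rz)\le(1-c|z|^2)r^2 .
\end{equation}

The vertices of the cube $|s|\le r$ are points $rz$ with $|z|=1$. By concavity and
\eqref{eq:grid}, $A_n\ge-(C+1)r^2$ on the whole cube. This gives the lower bound.

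For $|s|\le2Nr$, let $z$ be an integer point nearest to $s/(2r)$. Then $|z|\le N$,
and $\tilde s=2rz-s$ lies in the cube. Since $rz$ is the midpoint of $s$ and
$\tilde s$,
\begin{equation}\label{eq:reflect}
A_n(s)\le2A_n(rz)-A_n(\tilde s)\le(C+3-2c|z|^2)r^2 .
\end{equation}
If $|s|=2Nr$ then $|z|=N$, and \eqref{eq:reflect} gives $A_n(s)\le-2Nr^2\le-|s|$.
By concavity $A_n(us)\le uA_n(s)$ for $u\ge1$, so $A_n(s)\le-|s|$ for all
$|s|\ge2Nr$. Together with \eqref{eq:reflect}, this proves the lemma with
$L=(C+3+2N)r^2$. \qed

\section{Proof of Lemma \ref{lem:walk}}\label{s:walk}

Write $X=X_1$, and assume that $X$ is not almost surely zero. Define $G(x)=e^x$
for $x\le0$ and $G(x)=1+x$ for $x>0$, so that $0<G(x)\le e^x$. Put
$\psi(z)=e^{-z}-1+z$ and $X^-=(-X)^+$. Since $EX=0$,
\[
a(u):=EG(uX)-1=E\psi(uX^-),\qquad 0\le u\le1.
\]
This function is continuous, with $a(0)=0<a(1)$. For $z>0$ the ratio
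$\psi(z)/z^2=\int_0^1(1-v)e^{-vz}dv$ is decreasing, so $a(u)\ge u^2a(1)$.
Comparing derivatives gives $(1-e^{-z})^2\le2\psi(z)$. Therefore
\begin{align*}
EG(uX)^2&=1+2a(u)+E\{G(uX)-1\}^2\\
&\le1+4a(u)+u^2E(X^+)^2\le1+Ba(u),
\end{align*}
where $B=4+E(X^+)^2/a(1)$.

For $n\ge1/a(1)$ choose $u\in(0,1]$ with $a(u)=1/n$, and let
$W=\prod_{i=1}^nG(uX_i)$. Then $EW=(1+1/n)^n\ge2$ and $EW^2\le e^B$. By the
Cauchy--Schwarz inequality,
\[
1\le E(W-1)\le E(W1\{W>1\})\le\{e^BP(W>1)\}^{1/2}.
\]
Since $W\le e^{u\sum_iX_i}$, we conclude that $P(\sum_iX_i>0)\ge e^{-B}$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{s:thm}

For $k\in\{t,m\}$, the substitution $\eta=\eta_k^*+s/\sqrt n$ gives
\[
p(\by\mid M_k)=\frac{p(\by\mid\eta_k^*)}{\tau^{p_k/2}n^{d_k/2}}\,I_k,\qquad
I_k=\int e^{A_n(s)}q_k(\eta_k^*+s/\sqrt n)\,ds .
\]
Consider the event in Lemma \ref{lem:env}, with $n$ large. Integrating over
$|s|\le1$ gives $I_k\ge ce^{-L}$. Splitting the integral at $|s|=\delta\sqrt n$
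gives
\[
e^{-L}I_k\le C\int e^{-|s|}ds
+n^{d_k/2}e^{-\delta(\sqrt n-1)}\int e^{-|h|}q_k(\eta_k^*+h)\,dh,
\]
and the last term tends to zero by A2. Hence $\log I_k=O_p(1)$. Taking the ratio
of the two integrated likelihoods,
\[
\log O_{mt}=\sum_{i=1}^nZ_i-\log g+O_p(1),
\]
which is \eqref{eq:main}.

In each of (i)--(iii) we now find a constant $L'$ such that
\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}P(R_n-\lambda_{tm}/2-\log g\ge-L')>0.
\end{equation}
In (i), $\eta_t^*$ is KL-optimal within $M_m$. That optimum is unique by A1 and
concavity, so $Z_i=0$, $R_n=\lambda_{tm}=0$, and \eqref{eq:goal} follows from
$g\preceq1$. In (ii), apply Lemma \ref{lem:walk} to $X_i=Z_i-EZ_i$. In (iii), use
the law of large numbers, $R_n=o_p(n)$.

Let $\pi>0$ be the limit inferior in \eqref{eq:goal}. Choose $L''$ such that, for
large $n$, the $O_p(1)$ term in \eqref{eq:main} falls below $-L''$ with
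probability at most $\pi/2$. By \eqref{eq:odds},
\[
\liminf_{n\to\infty}P\Big(p(M_t\mid\by)\le\frac1{1+e^{-L'-L''}}\Big)\ge\frac\pi2,
\]
so $p(M_t\mid\by)$ does not converge to $1$ in probability. \qed

\section{Proof of Lemma \ref{lem:moment}}

Let $M_k$ contain both models and satisfy A1. Its unique KL-optimal value is
$\eta_t^*$. With $h=\eta_m^*-\eta_t^*$, concavity gives
$Z_1=\Delta_k(h)\le\Delta_k(uh)/u$ for $0<u\le1$. For small $u$ the right-hand
side is square-integrable by A1. If instead $f^*$ belongs to $M_t$, then
$Ee^{Z_1}\le1$, and $(Z_1^+)^2\le2e^{Z_1}$. \qed

\section{Proof of Corollary \ref{cor:l0}}

Lemma \ref{lem:env} gives $0\le\sup_sA_n(s)=O_p(1)$. The maximized log-likelihood
of $M_k$ is thus $\log p(\by\mid\eta_k^*)+O_p(1)$. This yields \eqref{eq:main},
and the rest of Section \ref{s:thm} applies unchanged. \qed

\section{Proof of Proposition \ref{prop:rates}}

Rescale $\by$ so that $\phi^*=1$, which replaces $l_\phi$ by $l_\phi/\phi^*$. Let
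$H_q$ project onto the joint span of $X_t$ and $X_m$, of dimension
$p_q\le2\bar p$, and define $s_q$ and $h_q$ accordingly. Put $\nu=p_q-p_t\le j$.
We first show that
\begin{equation}\label{eq:up}
E(h_q/h_t)^\beta\le(1-\beta\kappa)^{-\nu/2},\qquad0<\beta<1/\kappa .
\end{equation}
We may assume $\nu\ge1$. Then $s_t-s_q\sim\chi^2_\nu$, independently of
$s_q\sim\chi^2_{n-p_q}$. In case (a), \eqref{eq:up} follows from the chi-square
moment generating function.

In cases (b)--(c), $2\log(h_q/h_t)\le(n+a_\phi)T$, where $T=\log(s_t/s_q)$. Since
$e^{-T}$ has a Beta law, the density of $T$ is proportional to
$e^{-(n-p_q)x/2}(1-e^{-x})^{\nu/2-1}$. Its ratio to the density of
$\chi^2_\nu/(n-p_q-1)$ is proportional to
\[
\Big(\frac x{e^x-1}\Big)^{1/2}\Big(\frac{1-e^{-x}}x\Big)^{(\nu-1)/2},
\]
which is decreasing. So $(n+a_\phi)T$ is stochastically smaller than
$\kappa\chi^2_\nu$, and \eqref{eq:up} follows again. For $m\in S$ we have
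$h_q=h_m$ and $\nu=j$, so \eqref{eq:frac} and \eqref{eq:up} prove Part (i).

For Part (ii), write $\lambda=\lambda_{tm}$ and $V=s_m-s_q$. The vector
$(H_q-H_m)\by$ has squared Euclidean length $V$, and its mean has squared length
$\lambda$. Projecting onto that mean gives $P(V<\lambda/4)\le e^{-\lambda/8}$.
Also $\rho\ge1/2$ and $h_m/h_q\le1$. In case (a), $V\ge\lambda/4$ implies
$h_m/h_q\le e^{-\lambda/16}$.

In cases (b)--(c), the event $(\by-\mu)'(\by-\mu)\le4n$ fails with probability at
most $2^{n/2}e^{-n}\le e^{-n/2}$. On that event $b+\rho s_q\le C_1n$ for a
constant $C_1$ not depending on $m$. If also $V\ge\lambda/4$, then
\[
\frac{h_m}{h_q}=\Big(1+\frac{\rho V}{b+\rho s_q}\Big)^{-(n+a_\phi)/2}
\le\Big(1+\frac\lambda{8C_1n}\Big)^{-n/2}\le e^{-c_1\min\{\lambda,n\}},
\]
where $c_1=\frac12\log\{1+1/(8C_1)\}$. Thus in all three cases, for each $r>0$
there is $c_r>0$, not depending on $m$, with
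\begin{equation}\label{eq:down}
E(h_m/h_q)^r\le3e^{-c_r\bar\lambda_m}.
\end{equation}
Fix $\beta\in(\alpha,1)$, let $r=\alpha\beta/(\beta-\alpha)$, and take $n_0$ such
that $\beta\kappa\le(1+\beta)/2$ for $n\ge n_0$. H\"older's inequality gives
\[
E(h_m/h_t)^\alpha\le\{E(h_q/h_t)^\beta\}^{\alpha/\beta}
\{E(h_m/h_q)^r\}^{1-\alpha/\beta}.
\]
Part (ii) follows from \eqref{eq:frac}, \eqref{eq:up} and \eqref{eq:down}. \qed

\section{Proof of Corollary \ref{cor:global}}

A model obtained from $M_t$ by removing $i$ columns and then adding $j$ has
$g_m\ge v^{-i}u^j$. There are at most $\binom{p_t}i\binom{p-p_t}j$ such models.
Summing Proposition \ref{prop:rates}(ii) over $(i,j)\ne(0,0)$ gives
\[
E\{1-p(M_t\mid\by)\}\le
C\big[(1+Cu^{-\alpha})^{p-p_t}(1+v^\alpha e^{-c\underline\lambda})^{p_t}-1\big],
\]
which is at most $C(e^{\epsilon_n}-1)$. \qed

\end{document}
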